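# The domains of Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrison integrated $n$-forms of class $C^{\lambda-n}$ over limits of simplicial chains, and asked which topological manifolds in $\mathbb R^m$ can serve as such domains. We give a necessary and sufficient metric condition, in every dimension and codimension and for every nonintegral $\lambda>n$. For linearly locally contractible manifolds the condition becomes a count of boxes, and the critical value of $\lambda$ is the upper box dimension. In general, dimension is not enough: there is a topological disc in $\mathbb R^4$, of box dimension two and with round boundary, on which Stokes' theorem fails for a $C^\infty$ form.

## 1. Introduction

Stokes' formula
$$\int_{\partial M}\omega=\int_M d\omega$$
can survive a loss of smoothness in $M$ if $\omega$ is smooth enough to compensate. Harrison [9] completed the simplicial $n$-chains in $\mathbb R^m$ to Banach spaces $X_{n,\lambda}$, integrated forms of class $C^{\lambda-n}$ over their elements, and proved the formula for them. Her theorem reaches a given manifold only when some sequence of chains approximating it converges in $X_{n,\lambda}$. We then call the manifold a *$\lambda$-domain*, and the limit an *integral* over it. She asked which topological manifolds are domains, and gave examples. Our purpose is to characterize them.

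Let $L\subset K\subset\mathbb R^m$ be compact, let $n\ge1$, and let $z$ be a real $n$-dimensional Čech homology class of $(K,L)$. The main case is the fundamental class of a compact oriented topological manifold $(M,\partial M)$. A *test form* is a compactly supported smooth $n$-form that is closed near $K$ and zero near $L$. It has a period $\langle z,\omega\rangle$, defined by topology alone.

Approximate $z$ by ever finer inscribed polyhedra, and fill the gaps between consecutive ones with inscribed simplices. We say that $z$ has *finite $\lambda$-variation* if this can be done so that the $\lambda$th powers of the diameters of the filling simplices have finite sum, counted with multiplicity. Precise definitions are in §2.

**Theorem 1.** *Let $\lambda>n$, and consider the conditions:*

(a) *$z$ has finite $\lambda$-variation;*

(b) *$z$ is a $\lambda$-domain;*

(c) *$|\langle z,\omega\rangle|\le C\|\omega\|_{\lambda-n}$ for all test forms.*

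*Then* (a) ⇒ (b) ⇒ (c), *and the three are equivalent if $\lambda$ is not an integer. If $\lambda$ is an integer and $L=\emptyset$, then* (a) *is equivalent to*

(d) *$|\langle z,\omega\rangle|\le C\|d\omega\|_{\lambda-n-1}$ for all test forms.*

Any bounded linear integral that respects periods must satisfy (c). So for nonintegral $\lambda$, no such theory can reach more domains. Condition (a) refers only to distances in $K$. Hence being a domain for forms of class $C^{17.5}$, say, is invariant under bi-Lipschitz homeomorphisms.

Let $N(K,r)$ be the least number of balls of radius $r$ that cover $K$. Following Harrison and Norton [11], call $K$ *$\lambda$-summable* if
$$\sum_{k\ge0}N(K,2^{-k})\,2^{-k\lambda}<\infty .$$
A manifold $M\subset\mathbb R^m$ is *linearly locally contractible* (LLC) if, for some $\kappa$, every small ball of radius $r$ in $M$ contracts inside the concentric ball of radius $\kappa r$ in $M$, and the same holds in $\partial M$. Quasisymmetric images of compact smooth manifolds are examples.

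**Theorem 2** (Stokes' theorem for summable manifolds). *Let $\lambda>n$. A compact oriented LLC $n$-manifold $M\subset\mathbb R^m$ has finite $\lambda$-variation if and only if it is $\lambda$-summable. For nonintegral $\lambda$ it is therefore a $\lambda$-domain if and only if it is $\lambda$-summable.*

*Moreover, one can assign a current $[M]$ to every such manifold, in all dimensions at once, with the following properties. If $M$ is smooth, $[M]$ is the ordinary integral. Whenever $M$ is $\lambda$-summable, $[M]\in X_{n,\lambda}$ is an integral over $M$, and*
$$\int_{[\partial M]}\omega=\int_{[M]}d\omega\qquad\text{for all }(n-1)\text{-forms }\omega\in C^{\lambda-n+1}.$$

Thus the critical exponent of an LLC manifold is its upper box dimension, however far this exceeds $n+1$. One would like to drop the contractibility hypothesis. The next theorem shows that this is impossible.

**Theorem 3.** *Let $2\le n\le m-2$. There are a compact oriented topological $n$-manifold $M\subset\mathbb R^m$, of box dimension $n$ and with smooth boundary, and a $C^\infty$ form $\omega$, such that*
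$$d\omega\ \text{vanishes to infinite order on }M,\qquad \int_{\partial M}\omega=1 .$$
*This $M$ is not a $\lambda$-domain for any $\lambda$. For $n=1$, $m-1$ or $m$, no manifold with smooth boundary carries such a form.*

The results have two limitations. For $\lambda>n+1$ the integral necessarily involves a choice (Proposition 2), and we do not claim that $[M]$ is additive under subdivision of $M$. For integral $\lambda$ the implication (b) ⇒ (a) is false in general (§3), and we have not decided whether it holds for LLC manifolds.

### Historical comments

Whitney's flat norm [18] belongs to the exponent $n+1$. Harrison and Norton [11] weighted simplices by powers of their diameters and proved that summability suffices for boundaries of domains, where $n=m-1$. For quasiballs a converse follows from work of Faraco and Rogers [6]. Züst [19] and Bouafia [3] treat all codimensions, but their currents are flat chains and stay below the exponent $n+1$. Basso, Marti and Wenger [1] construct a fundamental current on LLC manifolds of finite $n$-dimensional measure, and prove lower volume bounds akin to our Lemma 4.

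For parametrized curves the barrier $\lambda=2$ is crossed by rough path theory [12], together with the noncanonical lifts of Lyons and Victoir [13]. Our subtraction of Taylor polynomials is in the same spirit. Our fillings are weighted versions of Steenrod's regular cycles [16], and Gromov [8] used similar weights on cochains. The chain-valued forms of §3 go back to Whitney [18]. Lemma 3 is a relative of the uniformly finite fundamental class of Block and Weinberger [2].

Theorem 3 is a higher-dimensional form of Whitney's critical arc [17], which Norton [15] studied for quasi-arcs. On an arc, Sard's theorem excludes $C^\infty$ examples. Subanalytic sets are excluded by the de Rham theorem for Whitney functions [4].

## 2. Norms on chains

For $s>0$ write $s=r+\beta$, with $r$ an integer and $0<\beta\le1$. A form is of class $C^s$ if its derivatives of order at most $r$ are bounded and those of order $r$ are $\beta$-Hölder. The corresponding norm is $\|\omega\|_s$, and $\|\omega\|_0$ is the supremum norm. For a simplicial $n$-chain put
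$$|A|_\lambda=\sup\Big\{\int_A\omega:\ \|\omega\|_{\lambda-n}\le1\Big\},$$
and let $X_{n,\lambda}$ be the completion. Its elements are currents, and $\partial:X_{n,\lambda}\to X_{n-1,\lambda}$ is continuous.

**Remark.** This is the smallest norm for which the inequality in Theorem 1 of [9] can hold; see [10] for Harrison's later duality theory. We use it because the definition printed in [9] needs amending for nonintegral $\lambda$. The boundary of a triangle of base $1$ and height $h$ has printed $(1+\beta)$-norm $O(h^{(1+\beta)/2})$, while the integral of $|y|^\beta dx$ over it has size $h^\beta$.

### Inscribed chains

A *$j$-simplex of $K$* is an ordered tuple $[x_0,\dots,x_j]$ of points of $K$. We integrate over the affine simplex it spans, which need not lie in $K$. A *chain of $K$* is a finite real combination $P=\sum a_i\sigma_i$ of distinct such simplices. Its *mesh* is the largest diameter that occurs. Put
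$$\mathbf m_\lambda(P)=\sum|a_i|(\operatorname{diam}\sigma_i)^\lambda,\qquad \mathbf m_0(P)=\sum|a_i| .$$
A *relative cycle* is a chain of $K$ whose boundary is a chain of $L$. Write $P\sim_\varepsilon P'$ if $P-P'=\partial B+R$, where $B$ is a chain of $K$, $R$ is a chain of $L$, and both have mesh at most $\varepsilon$.

We use Vietoris' description of Čech homology. A class $z$ is given by relative cycles $Z_l$ with mesh tending to zero, such that for each $\varepsilon>0$ we have $Z_k\sim_\varepsilon Z_l$ for all large $k,l$. Another sequence $P_k$ with mesh tending to zero *represents $z$* if likewise $P_k\sim_\varepsilon Z_l$. For a manifold, $Z_l$ consists of the vertex tuples of the $l$th barycentric subdivision of an integral singular fundamental cycle. If $\omega$ is a test form, then $\int_{Z_l}\omega$ is eventually constant, and its value is $\langle z,\omega\rangle$.

A *resolution* of $z$ consists of relative cycles $P_k$, $k\ge0$, that represent $z$, together with chains $B_k$ of $K$ and $R_k$ of $L$ whose meshes tend to zero, such that
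$$P_{k+1}-P_k=\partial B_k+R_k. \tag{1}$$
The class has *finite $\lambda$-variation* if some resolution satisfies
$$\sum_k\big(\mathbf m_\lambda(B_k)+\mathbf m_\lambda(R_k)\big)<\infty. \tag{2}$$

Simplicial chains $A_k$ in $\mathbb R^m$ *approximate $z$* if, for every open pair $(U,V)\supset(K,L)$ and all large $k$, the chain $A_k$ is a cycle of $(U,V)$ homologous there to $Z_k$. The class is a *$\lambda$-domain* if some approximating sequence converges in $X_{n,\lambda}$. The limit $A$ is then supported in $K$, the chain $\partial A$ is supported in $L$, and
$$\int_A\omega=\langle z,\omega\rangle\quad\text{for all test forms.} \tag{3}$$

### Renormalized simplices

Let $J^r_x\eta$ be the Taylor polynomial of degree $r$ of a form $\eta$ at $x$, taken coefficientwise, with $J^r_x=0$ for $r<0$. For an integer $q$ and a $j$-simplex $\sigma$ with first vertex $x$, define the current
$$\sigma^{(q)}(\eta)=\int_\sigma\big(\eta-J_x^{\,q-j-1}\eta\big),$$
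and extend linearly to chains.

**Lemma 1.** *Let $\lambda>n$ and $q=\lceil\lambda\rceil$. For an $n$-chain $R$ and an $(n+1)$-chain $B$, the currents $R^{(q)}$ and $\partial(B^{(q)})$ lie in $X_{n,\lambda}$, and*
$$|R^{(q)}|_\lambda\le C\,\mathbf m_\lambda(R),\qquad |\partial(B^{(q)})|_\lambda\le C\,\mathbf m_\lambda(B).$$
*Moreover $R-R^{(q)}$ is a limit of simplicial chains lying arbitrarily close to the vertices of $R$. Likewise $\partial B-\partial(B^{(q)})$ is a limit of boundaries of simplicial chains lying arbitrarily close to the vertices of $B$.*

*Proof.* Put $r=q-n-1$. Since $dJ^r_x\omega=J_x^{r-1}d\omega$, an $(n+1)$-simplex satisfies
$$\sigma^{(q)}(d\omega)=\int_{\partial\sigma}(\omega-J^r_x\omega).$$
Both estimates now follow from $|\omega(y)-J^r_x\omega(y)|\le C\|\omega\|_{\lambda-n}|y-x|^{\lambda-n}$.

For a $j$-simplex, $\sigma-\sigma^{(q)}$ is a finite combination of functionals $\eta\mapsto D^\gamma\eta_I(x)$ with $|\gamma|<\lambda-j$. Each is the limit, uniformly on the unit ball of $C^{\lambda-j}$, of difference quotients of averages over small coordinate $j$-cubes near $x$. Apply this for $j=n$ and $j=n+1$, taking boundaries in the second case. ∎

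## 3. Domains of integration

We now prove Theorem 1. Put $s=\lambda-n$.

### Constructing the integral

Assume (a), and let $q=\lceil\lambda\rceil$. By Lemma 1 the series
$$A=P_0+\sum_{k\ge0}\big(\partial(B_k^{(q)})+R_k^{(q)}\big) \tag{4}$$
converges in $X_{n,\lambda}$. By (1) and the last part of Lemma 1, the sum of the terms before the $k$th is within $1/k$ of a simplicial chain
$$A_k=P_k-\partial D_k-D'_k,$$
where $D_k$ lies within $1/k$ of $K$ and $D'_k$ within $1/k$ of $L$. The $A_k$ approximate $z$ and converge to $A$. This proves (b), and (c) follows from (3).

Suppose in addition that $L=\emptyset$ and $\lambda\ge n+1$. A test form satisfies
$$\langle z,\omega\rangle=\int_{P_0}\omega+\sum_k\int_{B_k}d\omega,\qquad |d\omega|\le C\|d\omega\|_{s-1}\operatorname{dist}(\cdot,K)^{s-1}.$$
Since $P_0$ bounds a cone, (d) follows.

### Recovering a resolution

Let $T$ be any linear functional on compactly supported smooth $n$-forms that extends the period functional. Then $T$ kills forms that vanish near $K$. It also kills $d\nu$ whenever $\nu$ vanishes near $L$.

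Fix $\psi\in C_c^\infty(\mathbb R^m)$ whose integer translates sum to $1$. At level $k$, use those functions $\psi^k_\alpha(x)=\psi(2^kx-\alpha)$ whose supports come within $2^{1-k}$ of $K$. Label each by a point $x_\alpha$. If the support comes within $2^{-k}$ of $L$, take a point of $L$ nearest to the support. Otherwise take a nearest point of $K$. Define forms with values in chains by
$$u_j=\sum\psi^k_{\alpha_0}\,d\psi^k_{\alpha_1}\wedge\dots\wedge d\psi^k_{\alpha_j}\otimes[x_{\alpha_0},\dots,x_{\alpha_j}].$$
The nonzero terms involve simplices of diameter $O(2^{-k})$. Within $2^{-k}$ of $K$ we have $\sum\psi^k_\alpha=1$ and $\sum d\psi^k_\alpha=0$, so there
$$\partial u_j=du_{j-1}\qquad(j\ge1). \tag{5}$$

Let $w_j$ be the same objects at level $k+1$. Write $*$ for the product that wedges the forms and concatenates the tuples, and put
$$h_j=\sum_{i+l=j}(-1)^i\,u_i*w_l .$$
Near $K$ we have $\partial(u_i*w_l)=\partial u_i*w_l+(-1)^{i+1}u_i*\partial w_l$, where $\partial u_0$ and $\partial w_0$ are read as the unit for $*$. Together with (5) this gives
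$$w_n-u_n=\partial h_n+dh_{n-1}\quad\text{near }K .$$
Hence (1) holds for
$$P_k=T(u_n),\qquad B_k=T(h_n),\qquad R_k=T(dh_{n-1}).$$
A term of $R_k$, or of $\partial P_k=T(du_{n-1})$, vanishes unless all the supports involved meet $L$. So these are chains of $L$.

*The $P_k$ represent $z$.* For $j$-simplices of $K$ of diameter at most $2^{-k}$ put $\Theta\sigma=\int_\sigma u_j$. By (5), $\Theta$ is a chain map, and it preserves augmentation. Assign to $\sigma$ the complex of all chains on the points of $K$ within $C2^{-k}$ of a vertex of $\sigma$, using only points of $L$ if $\sigma$ is a simplex of $L$. This is an acyclic carrier for both $\Theta$ and the identity. Therefore $\Theta Z_l\sim_\varepsilon Z_l$ for large $l$, with $\varepsilon=C'2^{-k}$.

Let $\phi$ be any linear functional on $n$-chains of mesh at most $\varepsilon$ that kills the chains $\sim_\varepsilon0$. By (5) and the choice of labels, $\phi(u_n)$ is a test form. So for large $l$,
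$$\phi(P_k)=\langle z,\phi(u_n)\rangle=\phi(\Theta Z_l)=\phi(Z_l).$$
All $Z_l$ with $l$ large are $\sim_\varepsilon$-equivalent, and $\phi$ is arbitrary. Hence $P_k\sim_\varepsilon Z_l$.

*Proof that* (c) *implies* (a) *for nonintegral $\lambda$.* By the Hahn–Banach theorem we may take $|T(\omega)|\le C\|\omega\|_s$. Let $\eta$ run over the scalar forms in the individual terms of $h_n$ and $dh_{n-1}$. Their supports have bounded overlap, and $|\nabla^i\eta|\le C_i2^{k(n+i)}$. Put
$$g_k=2^{-k\lambda}\sum_\eta\operatorname{sign}T(\eta)\;\eta .$$
Then
$$\mathbf m_\lambda(B_k)+\mathbf m_\lambda(R_k)\le C\,T(g_k),\qquad |\nabla^ig_k|\le C_i2^{k(i-s)} .$$
Write $s=r+\beta$ with $0<\beta<1$. The derivatives of the $g_k$ up to order $r$ are uniformly summable, and
$$\sum_k|\nabla^rg_k(x)-\nabla^rg_k(y)|\le C\sum_k2^{-k\beta}\min(1,2^k|x-y|)\le C|x-y|^\beta .$$
So the partial sums of $\sum g_k$ are bounded in $C^s$, and (2) follows.

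*Proof that* (d) *implies* (a). By Hahn–Banach there is a functional $S$ with $|S(\eta)|\le C\|\eta\|_{s-1}$ such that $T=S\circ d$ extends the periods. Write $\delta=\operatorname{dist}(\cdot,K)$. Choose smooth functions $\chi_i$, equal to $1$ where $\delta\le2^{-i}$ and to $0$ where $\delta\ge2^{1-i}$, with $|\nabla^l\chi_i|\le C_l2^{il}$. Consider the partition of unity on $\mathbb R^m$ formed by
$$1-\chi_0,\qquad(\chi_i-\chi_{i+1})\psi^i_\alpha\quad(0\le i<k),\qquad\chi_k\psi^k_\alpha .$$
Give these functions the levels $-1$, $i$ and $k$ respectively. Keep the earlier labels, and label $1-\chi_0$ by any point of $K$.

Form $\tilde u_j$ from this partition. Then (5) holds everywhere, and $\tilde u_j=u_j$ near $K$. Thus $W_k=S(\tilde u_{n+1})$ has boundary $P_k$. Let $W'_k$ consist of the terms of $W_k$ that involve only levels below $k$. The other terms have diameter $O(2^{-k})$, so the cycles $\partial W'_k$ also represent $z$.

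The chain $B'_k=W'_{k+1}-W'_k$ has mesh $O(2^{-k})$. The forms $\eta$ in its terms are supported in the shell $2^{-k-1}\le\delta\le2^{1-k}$, and satisfy $|\nabla^i\eta|\le C_i2^{k(n+1+i)}$. Their supports have bounded overlap even when all $k$ are taken together. So any finite sum of terms $\pm2^{-k\lambda}\eta$ has uniformly bounded derivatives up to order $s-1$. Applying $S$ gives $\sum\mathbf m_\lambda(B'_k)<\infty$. Theorem 1 is proved. ∎

### Invariance and uniqueness

A continuous map carries resolutions to resolutions, by acting on vertices. This gives the following.

**Proposition 1.** *If $z$ has finite $\lambda$-variation and $f$ is $\beta$-Hölder on $K$, then $f_*z$ has finite $(\lambda/\beta)$-variation. In particular, for nonintegral $\lambda$, being a $\lambda$-domain is a bi-Lipschitz invariant, independent of the ambient dimension.*

**Proposition 2.** *Let $z$ be a $\lambda$-domain with $n<m$ and $K\neq\emptyset$. If $\lambda>n+1$, the integral over $z$ is not unique. If $\lambda<n+1$, $L=\emptyset$ and $\mathcal H^{n+1}(K)=0$, it is unique.*

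*Proof.* If $\lambda>n+1$, we may add the functional $\omega\mapsto(d\omega)_I(x)$ for any $x\in K$. As in Lemma 1, it is a limit of boundaries of chains near $x$.

Now let $\lambda<n+1$, and let $A$ be the difference of two integrals. It has compact support and kills all forms that are closed near $K$. Each form $e^{i\xi\cdot x}dx_I$ equals $\pi^*\omega_0$ for a linear map $\pi:\mathbb R^m\to\mathbb R^{n+1}$, and $\pi K$ is a null set.

Take cutoffs $0\le\chi_k\le1$, equal to $1$ near $\pi K$, whose supports shrink to $\pi K$. Let $\nu_k$ be the Newtonian primitive of $\chi_kd\omega_0$. Since $\chi_k\to0$ in $L^p$ for every finite $p$, and $s<1$, the Calderón–Zygmund and Morrey inequalities give $\nu_k\to0$ locally in $C^s$. The form $\pi^*(\omega_0-\nu_k)$ is closed near $K$. Hence $A(\pi^*\omega_0)=0$, and the Fourier transform of $A$ vanishes. ∎

**Example.** Condition (b) does not imply (a) when $n=1$ and $\lambda=m=2$. By McMullen [14], some bounded function on the plane is not the divergence of a Lipschitz vector field. By Hahn–Banach, the scale-invariant ratio
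$$\sup\Big\{\int u\,d\omega:\operatorname{Lip}\omega\le1\Big\}\Big/\|u\|_{L^1}$$
is therefore arbitrarily small for suitable dyadic step functions $u$.

Choose such functions $u_i$, supported in disjoint squares that converge to a point. Regard them as 2-chains, normalized so that $\|u_i\|_{L^1}=1$ and $|\partial u_i|_2\le2^{-i}$. Let $K$ consist of their grid lines and the limit point. The class $\sum\partial u_i$ is a 2-domain. It violates (d), as one sees by taking $d\omega$ close to $\operatorname{sign}u_i$ on many of the squares.

## 4. Linearly locally contractible manifolds

Let $M$ be as in Theorem 2, with $K=M$ and $L=\partial M$. The difficulty is to find approximating cycles whose multiplicities stay bounded as the scale shrinks.

By induction on dimension, each small simplex $\sigma$ of $M$ of dimension at most $n+3$ can be realized by a singular simplex $\theta\sigma$ in $M$ with the same vertices. We do this compatibly with faces, with $\operatorname{diam}\theta\sigma\le\kappa_1\operatorname{diam}\sigma$ for a constant $\kappa_1\ge1$, and inside $\partial M$ when the vertices lie there. If $v$ sends a singular simplex to its vertex tuple, then $v\theta=\mathrm{id}$.

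For compact $E\subset M$, let $\mathcal S(E)$ be the singular complex of $M$ modulo the chains in $\partial M$ and the chains in $M\setminus E$. Attach an open exterior collar to $M$, obtaining a manifold $M^+$ without boundary. Homotopy invariance and excision identify the homology of $\mathcal S(E)$ with $H_*(M^+,M^+\setminus E)$. By [5, VI.7.8] we therefore have:

(∗) *The homology of $\mathcal S(E)$ vanishes above degree $n$. In degree $n$, with integer coefficients, it is the group of locally constant integer functions on $E$, and a fundamental cycle gives the function $1$.*

### Bounded chains at one scale

Fix a large $k$ and dilate by $2^k$. *Bounded* will mean bounded independently of $k$ and of position. Only bounded radii occur below, so $\theta$ is available once $k$ is large.

Let $Y\subset M$ be a finite set with a bounded number of points in each unit ball. Assume that $Y$ is 1-dense in $M$ and that $Y\cap\partial M$ is 1-dense in $\partial M$. Let $p:M\to Y$ be a retraction that moves points by at most $1$ and preserves $\partial M$.

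Put $Z=pZ_l$ with $l$ large. It is an integral relative cycle of mesh at most $3$, and $Z\sim_3Z_l$. Local contractibility gives, by induction on dimension, a chain homotopy between $\theta pv$ and the identity on small singular chains, preserving $\partial M$. Hence $\theta Z$ is a fundamental cycle.

In Lemmas 2 and 3, chains have vertices in $Y$ and are taken modulo chains of $\partial M$. We use the following notation for $G\subset\mathbb R^m$.

- $G^t$ is the closed $t$-neighborhood of $G$.
- $c|G$ is the part of $c$ formed by the simplices with a vertex in $G$. We call $c$ *bounded on $G$* if $c|G$ has bounded coefficients.
- $\mathcal C_a(G)$ is the complex of chains of mesh at most $a$, modulo those with $c|G=0$.

When $a$ and $\operatorname{diam}G$ are bounded, $\mathcal C_a(G)$ has only finitely many possible combinatorial types in the degrees we use. For $a\ge3$ put $a^*=5\kappa_1a$.

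**Lemma 2.** *Let $c$ be a $j$-chain of mesh at most $a$, with $n<j\le n+3$.*

(i) *If $\partial c|G^{a^*}=0$, then $(c-\partial e)|G=0$ for some $e$ of mesh at most $a^*$.*

(ii) *If $G$ has bounded diameter and $\partial c$ is bounded on $G^{a^*}$, then $c-\partial e$ is bounded on $G$ for some $e$ of mesh at most $a^*$.*

(iii) *If $G$ has bounded diameter, then $Z-\partial e$ is bounded on $G$ for some $e$ of mesh at most $3^*$.*

It is important that these meshes do not depend on the diameter of $G$.

*Proof.* (i) Put $E=M\cap G^1$. Then $\theta c$ is a cycle of $\mathcal S(E)$. By (∗),
$$\theta c=\partial w+w'+w'',$$
with $w'$ in $\partial M$ and $w''$ in $M\setminus E$. By the theorem on small chains, applied to the open balls of radius $2\kappa_1a$, we may take all simplices here of diameter at most $4\kappa_1a$. Apply $pv$ and put $e=pvw$.

(ii) Since there are finitely many types, the boundary operator of $\mathcal C_a(G^{a^*})$ has a bounded right inverse on its image. So there is a bounded chain $c'$ of mesh at most $a$ with $\partial(c-c')|G^{a^*}=0$. Apply (i) to $c-c'$.

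(iii) By local contractibility, $E=M\cap G^1$ lies in one component of a compact set $E'\subset M$ of bounded diameter. Let $G'\supset G$ be a set of bounded diameter that contains the $3\kappa_1$-neighborhood of $E'$.

If $c$ is an integral $n$-cycle of $\mathcal C_3(G')$, then $\theta c$ is a cycle of $\mathcal S(E')$. The function attached to it by (∗) equals some integer $t$ throughout $E$. So $\theta(c-tZ)$ bounds in $\mathcal S(E)$, and as in (i), $c-tZ$ bounds in $\mathcal C_{3^*}(G)$. Thus the image of
$$H_n(\mathcal C_3(G');\mathbb Z)\longrightarrow H_n(\mathcal C_{3^*}(G);\mathbb R)$$
is the cyclic group generated by the class of $Z$.

This map has finitely many combinatorial types, and a cyclic subgroup of a real vector space has at most two generators. So the class of $Z$ belongs to a fixed finite list, and it has a bounded representative. ∎

**Lemma 3.** *Let $c=Z$, or let $c$ be a $j$-chain of bounded mesh with $n<j\le n+2$ and with $\partial c$ bounded. Then $c-\partial e$ is bounded everywhere for some $e$ of bounded mesh.*

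*Proof.* Let $a_0\ge3$ bound the mesh of $c$, and put
$$a_{t+1}=a_t^{**},\qquad\rho_t=\sum_{t<u\le2^m}a_u,\qquad\ell=20\rho_0 .$$
Tile $\mathbb R^m$ by cubes of side $\ell$. Color them with the colors $1,\dots,2^m$ so that cubes of the same color are at least $\ell$ apart. Let $F_t$ be the union of the cubes of color at most $t$.

We construct chains $e_t$ of mesh at most $a_t$ such that $c_t=c-\partial e_t$ is bounded on $F_t^{\rho_t}$. Start with $e_0=0$. The case $t=2^m$ is the lemma.

Let $Q$ be a cube of color $t+1$. Apply Lemma 2(ii) or (iii) to $c$, and subtract $e_t$ from the resulting chain. This gives $e_Q$, of mesh at most $a_t^*$, such that $c_t-\partial e_Q$ is bounded on $Q^{\ell/3}$. Hence $\partial e_Q$ is bounded on $Q^{\ell/3}\cap F_t^{\rho_t}$. This set contains the $a_{t+1}$-neighborhood of
$$G=Q^{\ell/4}\cap F_t^{\rho_{t+1}} .$$
By Lemma 2(ii), one degree higher, we can change $e_Q$ by a boundary so that it has mesh at most $a_{t+1}$ and is bounded on $G$. Now put
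$$e_{t+1}=e_t+\sum_Q e_Q|Q^{\ell/5}.$$

The summand belonging to $Q$ has all its vertices in $Q^{\ell/4}$, so different summands do not interact. On $Q^{\ell/5}$ the chain $c_{t+1}$ agrees with $c_t-\partial e_Q$, which is bounded there. On $F_t^{\rho_{t+1}}$ the chain $c_t$ and every summand are bounded, and hence so is $c_{t+1}$. These sets cover $F_{t+1}^{\rho_{t+1}}$. ∎

**Lemma 4.** *In the original scale, let $P$ be a relative cycle with $P\sim_{2^{-k}}Z_l$ for large $l$. If $k$ is large, then $\mathbf m_0(P)\ge c\,N(M,2^{-k})$, where $c>0$ is independent of $k$.*

*Proof.* Dilate as before, so that $pP\sim_3Z$. For $x\in Y$, let $G$ be the ball of radius $3\kappa_1+1$ about $x$. Choose an interior point $x'$ of $M$ with $|x'-x|<1$.

Realization maps $\mathcal C_3(G)$ to the singular complex of $(M,M\setminus x')$, and sends $Z$ to a generator of its $n$th homology. So $Z$ defines a nonzero point in the lattice of integral classes of $H_n(\mathcal C_3(G);\mathbb R)$. Lattices are discrete and there are finitely many types. Hence every real representative of this class has $\mathbf m_0\ge c'>0$.

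In particular $\mathbf m_0(pP|G)\ge c'$. Sum over $x\in Y$, noting that each simplex is counted a bounded number of times. ∎

### Proof of Theorem 2

*Finite variation implies summability.* Take a resolution satisfying (2). For large $k$, let $B$ and $R$ collect the finitely many terms of all the $B_i$ and $R_i$ whose diameter exceeds $2^{-k}$. By (1), the relative cycle $P=P_0+\partial B+R$ satisfies $P\sim_{2^{-k}}P_l$ for large $l$. Lemma 4 gives
$$N(M,2^{-k})\le C\Big(1+\sum_{\operatorname{diam}\sigma>2^{-k}}|a_\sigma|\Big),$$
where $a_\sigma\sigma$ runs over the terms of all the $B_i$ and $R_i$. Multiply by $2^{-k\lambda}$ and sum over $k$. The result is finite by (2).

*Summability implies finite variation.* Call a sequence of chains $c_k$ *tame* if, after dilation by $2^k$, its mesh, its coefficients and its number of vertices in any unit ball are bounded. Sums and boundaries of tame sequences are tame. For large $k$ we have two facts.

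(A) There are tame relative cycles $P_k$ with $P_k\sim_{C2^{-k}}Z_l$ for large $l$. This is Lemma 3 for $c=Z$.

(B) Let $c_k$ be tame relative $j$-cycles. Suppose either that $j=n$ and $c_k\sim_{C2^{-k}}0$, or that $j=n+1$. Then $c_k=\partial e_k$ modulo $\partial M$, with $e_k$ tame.

To prove (B), include the vertices of $c_k$ in $Y$. If $j=n$, apply $p$ to the given filling. If $j=n+1$, use Lemma 2(i) with $G=\mathbb R^m$. Either way we get a filling in $Y$ of bounded mesh, and Lemma 3 makes it bounded without changing its boundary.

For each manifold without boundary, fix a tame resolution using (A) and (B), with $P_k$ constant for small $k$. In dimension zero, where (B) is trivial, take the constant resolution.

If $M$ has a boundary, let $(P'_k,B'_k)$ be the resolution already fixed for $\partial M$. We extend it in three steps.

1. Take $P_k$ from (A). Then $\partial P_k\sim_{C2^{-k}}P'_k$ in $\partial M$. By (B) for $\partial M$, we may change $P_k$ by a tame chain of $\partial M$ so that $\partial P_k=P'_k$.
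2. By (B) for $M$, there are tame $B_k$ and $R_k$ satisfying (1).
3. The chain $R_k-B'_k$ is a tame $n$-cycle of the $(n-1)$-manifold $\partial M$. By (B) it bounds a tame chain, which we add to $B_k$. Then $R_k=B'_k$.

For the finitely many small $k$, put $B_k=0$, $R_k=B'_k$ and $P_k=P_{k+1}-B'_k$. Tameness gives, for every $\mu>0$ and all large $k$,
$$\mathbf m_\mu(B_k)\le C\,N(M,2^{-k})2^{-k\mu},\qquad\mathbf m_\mu(R_k)\le C\,N(\partial M,2^{-k})2^{-k\mu}. \tag{6}$$
So $\lambda$-summability implies (2).

*The current $[M]$.* Let $q$ be the least integer greater than $\dim M$ for which $M$ is $q$-summable. Let $q'$ be the corresponding integer for $\partial M$. Define
$$[M]=P_0+\sum_k\big(\partial(B_k^{(q)})+R_k^{(q')}\big).$$

Suppose $M$ is $\lambda$-summable. Then $\mu=\min(\lambda,q)$ has $\lceil\mu\rceil=q$, and $M$ is $\mu$-summable. By (6) and Lemma 1, the terms in $B_k$ have a convergent sum in $X_{n,\mu}\subset X_{n,\lambda}$. The same argument applies to the terms in $R_k$ if $q'>n$. If $q'=n$, these terms are not renormalized and their sum converges in mass. As after (4), $[M]$ is a limit of chains approximating $M$.

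Since $\partial P_0=P'_0$ and $R_k=B'_k$,
$$\partial[M]=P'_0+\sum_k\partial\big(B_k'^{\,(q')}\big)=[\partial M].$$
This is Stokes' formula.

Finally, let $M$ be smooth. Then $q=n+1$ and $q'=n$, so nothing is subtracted, and $[M]=\lim P_k$ is a flat chain. By the constancy theorem for flat chains [7, 4.1.31], it is a constant multiple of the ordinary integral on each component of the interior. The constant is $1$, by (3) applied to the normal extension of a bump form. The difference from the ordinary integral is then a flat $n$-chain supported in $\partial M$. A flat $n$-chain whose support is $\mathcal H^n$-null vanishes [7, 4.1.20]. ∎

**Example.** A product of $n$ closed snowflake curves of dimensions $d_1,\dots,d_n$ is an LLC torus in $\mathbb R^{2n}$. For nonintegral $\lambda$, it is a $\lambda$-domain exactly when $\lambda>d_1+\dots+d_n$. This threshold can be close to $2n$.

## 5. A smooth version of Whitney's example

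We prove Theorem 3, beginning with $n=2$ and $m=4$. The idea is to suspend Smale's solenoid map and cone it to a point.

### The construction

Let $V=S^1\times D^2\subset\mathbb R^3$ be a standard solid torus with round core $c$. Let $\rho_u:V\to V$ scale the disc factor by $u$. Choose a compactly supported 1-form $\vartheta$ that is closed near $V$ and has $\int_c\vartheta=1$.

The $(2,1)$ torus knot is unknotted. So there is a compactly supported isotopy $h_t$ of $\mathbb R^3$, equal to the identity for $t\le1/6$ and to a fixed map $h$ for $t\ge1/3$, such that $h$ sends $V$ into its interior with degree two. Near $V$ we have $h^*\vartheta=2\vartheta+df$ for some function $f$.

Parametrize a neighborhood of
$$W=\{(h_t(y),t):y\in V,\ 0\le t\le1\}$$
by $(y,t)$. On it consider the closed form $\vartheta+\frac12d(\chi_1(t)f(y))$, where $\chi_1=0$ for $t\le1/3$ and $\chi_1=1$ for $t\ge2/5$. In the ambient coordinates this form equals $\vartheta$ for small $t$ and $\vartheta/2$ for $t\ge2/5$. A partition of unity therefore gives a compactly supported form $\alpha_0$ on $\mathbb R^3\times[0,1]$ that is closed near $W$, equals $\vartheta$ near $t=0$, and equals $\vartheta/2$ for $t\ge1/2$.

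Define $\alpha$ on $\mathbb R^3\times[k,k+1]$, for $k\ge0$, as the translate of $2^{-k}\alpha_0$. For $t<0$, continue it as $\vartheta$ and cut it off before $t=-1/2$. Then $\alpha$ is smooth, and each of its derivatives is $O(2^{-t})$.

Let $\chi_2:[0,1]\to[0,1]$ be smooth, zero for $t\le2/3$, and equal to $1$ near $t=1$. On $V$ put
$$F^\varepsilon_t=h_t\quad(t\le\tfrac12),\qquad F_t^\varepsilon=\rho_{1-(1-\varepsilon)\chi_2(t)}\circ h\quad(t\ge\tfrac12).$$
These maps are embeddings when $\varepsilon>0$. With $\varepsilon_k=e^{-k^2}$, define embedded circles by
$$\gamma_0=c,\qquad\gamma_{k+t}=F_t^{\varepsilon_{k+1}}(\gamma_k)\quad(0\le t\le1).$$
Their trace $\Gamma=\bigcup_t\gamma_t\times\{t\}$ is a smooth half-open annulus, and $\alpha$ is closed near $\Gamma$.

Finally put
$$\Phi(y,t)=e^{-\sqrt{1+t}}\,(y,1),\qquad D=\Phi(\Gamma)\cup\{0\},\qquad\omega=(\Phi^{-1})^*\alpha .$$
The set $D$ is a topological disc, smooth away from $0$, with round boundary. We orient it so that $\int_{\partial D}\omega=1$.

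On the support of $\omega$ we have $t=\log^2x_4-1$, and the derivatives of $\Phi^{-1}$ grow at most like powers of $1/x_4$. The derivatives of $\alpha$ are $O(2^{-\log^2x_4})$. So $\omega$ extends by zero to a $C^\infty$ form that vanishes to infinite order at $0$. Also $d\omega=0$ near $D\setminus\{0\}$. Hence $d\omega$ vanishes to infinite order on all of $D$.

### The box dimension

Let $\Gamma_k$ be the part of $\Gamma$ over $[k,k+1]$. It is the image of a fixed annulus under a map with Lipschitz constant at most $C^{k+1}$. Since $\gamma_k\subset\rho_{\varepsilon_k}V$, it also lies within $C\varepsilon_k$ of a translate of the fixed Lipschitz surface $\bigcup_tF_t^0(c)\times\{t\}$. The map $\Phi$ is Lipschitz on the region concerned.

Put $\Lambda=\log(1/\delta)$, and cover $D$ by balls of radius $\delta$.

- Each piece with $k\le\sqrt\Lambda$ needs at most $C^{2\sqrt\Lambda+3}\delta^{-2}$ balls.
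- Each piece with $\sqrt\Lambda<k\le\Lambda^2$ needs $O(\delta^{-2})$ balls.
- All remaining pieces lie within $O(\delta)$ of the origin.

Thus $N(D,\delta)\le\delta^{-2-o(1)}$, and $D$ has box dimension two.

### Failure of every integral

Let $\chi_\delta(x)=\chi(x/\delta)$, where $\chi$ is a bump function equal to $1$ near $0$. For small $\delta$, the form $d\chi_\delta\wedge\omega$ is a test form for $(D,\partial D)$. Its period is
$$\int_Dd\big((\chi_\delta-1)\omega\big)=-1,$$
by the classical Stokes theorem on the smooth part of $D$. These forms tend to zero in every $C^s$, since $\omega$ vanishes to infinite order at $0$. So (c) fails for every $\lambda$.

For $2<n\le m-2$, take $M=D\times S^{n-2}$ inside a tubular neighborhood of $S^{n-2}$ in $\mathbb R^{n+2}\subset\mathbb R^m$. Wedge $\omega$ and the test forms with the normalized volume form of the sphere, and multiply by a fixed cutoff equal to $1$ near $M$. All the conclusions carry over.

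### The remaining dimensions

Suppose $\partial M$ is smooth, $\omega$ is $C^\infty$, and $d\omega=0$ at all points of $M$. We show that $\int_{\partial M}\omega=0$. For $n=m$ this is the classical theorem. For $n=1$, Sard's theorem shows that the function $\omega$ is constant on each component of $M$.

Let $n=m-1\ge2$. We may assume that $\omega$ has compact support. Then $d\omega$ corresponds to a divergence-free vector field $v$ that vanishes on $M$.

Let $\xi$ be the Gauss linking form of $\partial M$. It is a locally integrable 1-form, closed off $\partial M$, whose periods are linking numbers with $\partial M$, and
$$\int_{\partial M}\omega=\pm\int_{\mathbb R^m}\xi(v)\,dx .$$
No loop in $U=\mathbb R^m\setminus M$ links $\partial M$, so $\xi=dg$ on $U$.

The flow $\varphi_t$ of $v$ preserves $U$ and preserves volume. For the bounded functions $g_j=j\arctan(g/j)$ we therefore have
$$\int_Udg_j(v)\,dx=\int_U(g_j\circ\varphi_1-g_j)\,dx=0 .$$
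By dominated convergence, $\int_U\xi(v)\,dx=0$. Since $v$ vanishes on $M$, this gives $\int_{\partial M}\omega=0$. ∎

## References

1. G. Basso, D. Marti and S. Wenger, *Geometric and analytic structures on metric spaces homeomorphic to a manifold*, arXiv:2303.13490.
2. J. Block and S. Weinberger, *Aperiodic tilings, positive scalar curvature, and amenability of spaces*, J. Amer. Math. Soc. **5** (1992).
3. Ph. Bouafia, *Fractional currents and Young geometric integration*, arXiv:2503.09298.
4. J.-P. Brasselet and M. Pflaum, *On the homology of algebras of Whitney functions over subanalytic sets*, Ann. of Math. **167** (2008).
5. G. Bredon, *Topology and geometry*, Springer, 1993.
6. D. Faraco and K. Rogers, *The Sobolev norm of characteristic functions with applications to the Calderón inverse problem*, Q. J. Math. **64** (2013).
7. H. Federer, *Geometric measure theory*, Springer, 1969.
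8. M. Gromov, *Carnot–Carathéodory spaces seen from within*, in Sub-Riemannian geometry, Birkhäuser, 1996.
9. J. Harrison, *Stokes' theorem for nonsmooth chains*, Bull. Amer. Math. Soc. **29** (1993), 235–242.
10. J. Harrison, *Isomorphisms of differential forms and cochains*, J. Geom. Anal. **8** (1998), 797–807.
11. J. Harrison and A. Norton, *The Gauss–Green theorem for fractal boundaries*, Duke Math. J. **67** (1992), 575–588.
12. T. Lyons, *Differential equations driven by rough signals*, Rev. Mat. Iberoamericana **14** (1998).
13. T. Lyons and N. Victoir, *An extension theorem to rough paths*, Ann. Inst. H. Poincaré Anal. Non Linéaire **24** (2007).
14. C. McMullen, *Lipschitz maps and nets in Euclidean space*, Geom. Funct. Anal. **8** (1998).
15. A. Norton, *Functions not constant on fractal quasi-arcs of critical points*, Proc. Amer. Math. Soc. **106** (1989).
16. N. Steenrod, *Regular cycles of compact metric spaces*, Ann. of Math. **41** (1940).
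17. H. Whitney, *A function not constant on a connected set of critical points*, Duke Math. J. **1** (1935).
18. H. Whitney, *Geometric integration theory*, Princeton Univ. Press, 1957.
19. R. Züst, *Functions of bounded fractional variation and fractal currents*, arXiv:1802.07125.
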